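# Molecular geometry from the harmonic spectra of unaligned C₂₀ isomers

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lewenstein dipole moment of a polyatomic molecule is averaged over orientations in closed form. In the low-frequency limit, the spectrum of an unaligned gas is governed by one structure factor. We prove that its modulus, known on any energy interval, determines the three-dimensional geometry of a generic molecule with at least seven atoms, up to rotation and reflection. Neither alignment, nor harmonic phases, nor knowledge of the orbital is required. For C₂₀, the same argument fixes the radius and bond alternation of the ring and, for generic orbital coefficients, all seven geometric parameters of the bowl. For π-orbital models of the cage and the ring, we prove that exact interference zeroes survive the averaging and enclose them in explicit energy windows.

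## I. Introduction

In high-order harmonic generation (HHG), an electron leaves a molecule by tunneling, is driven back by the laser field, and recombines [1,2]. The plateau extends to about $I_p+3.17U_p$, where $I_p$ is the ionization potential and $U_p$ the ponderomotive energy. Recombination at several nuclei imprints an interference pattern on it. We use atomic units.

Cajiao Vélez and Jaroń [3] applied the multi-center Lewenstein model [4] to the cage, ring, and bowl isomers of C₂₀. For fixed orientations, they found numerically that several minima lie near zeroes of the recombination matrix element. They proposed to tell *aligned* isomers apart by these minima and by the harmonic polarization. The recent time-dependent density functional study of Dubey and Neufeld [5] also treats fixed orientations. Orbital tomography needs aligned molecules too [6], even in its phase-free version [7].

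Work on unaligned gases has been numerical or experimental. Ciappina, Becker, and Jaroń-Becker found minima for randomly oriented icosahedral fullerenes and related them to the radius through a spherical model [8]. Le *et al.* fitted bond lengths of linear molecules to isotropic spectra [9]. Some unaligned stereoisomers are known to give different spectra [10,11]. To our knowledge, it has not been established whether such a spectrum determines a polyatomic structure.

The closest uniqueness result comes from cryo-electron microscopy. Bendory *et al.* [12] showed that the second moment of randomly oriented projection images, a function of four variables, fixes the lengths and scalar products of generic atomic position vectors. We use their step from these quantities to the geometry. Our data, however, are only the modulus of a function of one variable.

The present paper removes the alignment assumption of Ref. [3] and passes from distinguishing isomers to determining their geometry. We keep the framework of that work: one active orbital or degenerate level, fixed nuclei, Gaussian basis functions, and Volkov propagation in the length gauge. The only further dynamical approximation is the standard saddle-point evaluation of the time integrals. No simulations are used.

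## II. Theory

### A. Orientation-averaged dipole moment in the Lewenstein model

Let the field $\mathcal E(t)=-\dot A(t)$ be linearly polarized, with direction $\mathbf n$ in the molecular frame. The orbital $\psi$ is a real finite sum of Cartesian Gaussians centered at the nuclei $\mathbf R_\mu$. The origin is fixed in the molecule. Its natural position is the centroid of the orbital density, where the first-order Stark shift vanishes.

The dipole along the field is [2]

$$
d(t)=-\mathrm i\int_{-\infty}^t dt'\,\mathcal E(t')\,e^{-\mathrm iI_p\tau}\langle\psi|\,\mathbf n\cdot\mathbf r\;U^V(t,t')\;\mathbf n\cdot\mathbf r\,|\psi\rangle+\text{c.c.},
\tag{1}
$$

with $\tau=t-t'$. Define

$$
p_s=-\frac1\tau\int_{t'}^tA,\qquad \Pi=p_s+A(t),\qquad \Pi'=p_s+A(t'),\qquad S=I_p\tau+\frac12\int_{t'}^t(p_s+A)^2 .
$$

The momentum integral in the Volkov propagator is Gaussian, so

$$
e^{-\mathrm iI_p\tau}\langle\mathbf r|U^V|\mathbf r'\rangle=(2\pi \mathrm i\tau)^{-3/2}\exp\Big[-\mathrm iS+\frac{\mathrm i|\mathbf r-\mathbf r'|^2}{2\tau}+\mathrm i\,\mathbf n\cdot(\Pi\mathbf r-\Pi'\mathbf r')\Big].
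$$

The coherent response of an unaligned gas is the average $\langle\cdot\rangle$ over $\mathbf n$. Debye's identity $\langle e^{\mathrm i\mathbf n\cdot\mathbf v}\rangle=j_0(|\mathbf v|)$ gives

$$
\langle d(t)\rangle=-\mathrm i\int_0^\infty\frac{d\tau}{(2\pi \mathrm i\tau)^{3/2}}\,\mathcal E(t-\tau)\,e^{-\mathrm iS}K_\tau(\Pi,\Pi')+\text{c.c.},
\tag{2}
$$

$$
K_\tau=\partial_\Pi\partial_{\Pi'}\iint d\mathbf r\,d\mathbf r'\,\psi(\mathbf r)\psi(\mathbf r')\,e^{\mathrm i|\mathbf r-\mathbf r'|^2/2\tau}\,j_0(|\Pi\mathbf r-\Pi'\mathbf r'|).
\tag{3}
$$

These equations are exact within the model and contain all direct and transfer terms. Components perpendicular to the field average to zero. The polarization signatures of Ref. [3] are therefore absent, and any structural information must come from $K_\tau$.

### B. Averaged recombination matrix element

Let $\omega\to0$ at fixed $U_p$, where $\omega$ is the laser frequency. The ratio $Q$ of molecular size to quiver amplitude, assumed small in Ref. [3], then tends to zero.

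In the variables $\omega t$ and $\omega\tau$, the phase $\Omega t-S$ at photon energy $\Omega$ is proportional to $1/\omega$, while $K_\tau=K_\infty+O(\omega)$. The saddle-point equations [2] give

$$
\Pi=\pm k,\qquad \Pi'=\pm\mathrm i\kappa,\qquad k=\sqrt{2(\Omega-I_p)},\qquad\kappa=\sqrt{2I_p}.
$$

Introduce the entire functions

$$
\Psi(\mathbf v)=\int\psi(\mathbf r)e^{\mathbf v\cdot\mathbf r}d\mathbf r,\qquad
\Lambda(z)=\big\langle\Psi(z\mathbf n)\,\partial_\kappa\Psi(\kappa\mathbf n)\big\rangle,\qquad F(z)=\Lambda'(z).
\tag{4}
$$

For a degenerate level, $\Lambda$ is summed over its real orbitals. Equation (3) gives $K_\infty(\pm k,\mathrm i\kappa)=F(\pm\mathrm ik)$, and $K_\infty$ is unchanged when both arguments are reversed.

On the short and long trajectories the electron returns against its direction of escape. Both therefore carry the factor $F(-\mathrm ik)=F(\mathrm ik)^*$ in every half-cycle. To leading order, their intensity on the plateau is

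$$
I(\Omega)=|W(\Omega)|^2\,|F(\mathrm ik)|^2 ,
\tag{5}
$$

where $W$ depends only on the laser and on $I_p$. This is the familiar factorization [2,6,11], with $F$ as the structure factor of the gas. If $\psi$ has definite parity, then $F(-z)=\pm F(z)$, and Eq. (5) includes the later returns as well.

Equation (4) uses the length form of the recombination operator, as in Ref. [3]. In the velocity form, the momentum replaces $\mathbf r$ at recombination, and $F=z\Lambda(z)$ up to a constant. We treat both forms.

For a Gaussian basis,

$$
\Psi(\mathbf v)=\sum_{\mu,\alpha}h_{\mu\alpha}(\mathbf v)\,e^{\mathbf v^2/4\alpha+\mathbf v\cdot\mathbf R_\mu},\qquad
\partial_\kappa\Psi(\kappa\mathbf n)=\sum_\nu g_\nu(\mathbf n)\,e^{\kappa\mathbf n\cdot\mathbf R_\nu},
$$

with polynomials $h_{\mu\alpha}$ and $g_\nu$. Hence $\Lambda=\sum_{\mu\nu}\Lambda_{\mu\nu}$, where

$$
\Lambda_{\mu\nu}=\sum_\alpha e^{z^2/4\alpha}\Big[h_{\mu\alpha}(z\nabla_{\mathbf w})\,g_\nu(\nabla_{\mathbf w})\frac{\sinh|\mathbf w|}{|\mathbf w|}\Big]_{\mathbf w=z\mathbf R_\mu+\kappa\mathbf R_\nu}.
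\tag{6}
$$

For real $z$, each term has the form $a(z,s)e^{s}+a(z,-s)e^{-s}$, with $s=|z\mathbf R_\mu+\kappa\mathbf R_\nu|$. Here $a$ is a sum of Gaussians $e^{z^2/4\alpha}$ with coefficients rational in $z$ and $s$. The terms of $F$ have the same form.

### C. Geometry from the harmonic intensity

To each ordered pair with $\mathbf R_\mu\times\mathbf R_\nu\neq0$, assign the triple $(R_\mu,R_\nu,\cos\gamma_{\mu\nu})$, where $\gamma_{\mu\nu}$ is the angle between the two vectors. For such a pair,

$$
s=R_\mu\,\sigma(z),\qquad \sigma(z)=\sqrt{z^2+2\kappa\rho z\cos\gamma_{\mu\nu}+\kappa^2\rho^2},\qquad\rho=R_\nu/R_\mu .
\tag{7}
$$

We call $\sigma$ the *shape* of the pair. All other pairs, including $\mu=\nu$, contribute exponentials $e^{\pm R_\mu z}$, and we give them the shape $\sigma=z$. A shape *occurs* in $F$ if some $e^{\lambda\sigma}$ with $\lambda\ne0$ has a nonzero total coefficient.

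A triple is *visible* if the sum of the $\Lambda_{\mu\nu}$ belonging to it is not identically zero. This sum decays along the imaginary axis, so its contribution to $F$ is then nonzero in both forms. Let $\mathcal T$ be the set of visible triples, and let $\mathcal T^\sharp$ be the same set with every cosine reversed in sign.

**Theorem 1.** *Let molecules A and B have the same $I_p$, with arbitrary Gaussian bases and coefficients. Suppose that at least three shapes occur in $F_A$, and that $|F_B(\mathrm ik)|^2=C|F_A(\mathrm ik)|^2$ on an interval of $k$, with $C>0$. Then $\mathcal T_B=\mathcal T_A$ or $\mathcal T_B=\mathcal T_A^\sharp$.*

The proof turns the one-dimensional phase problem into a factorization problem in several variables. Irreducibility then removes the ambiguity, an idea known from multidimensional phase retrieval [13].

*Step 1: independence of the exponentials.* If algebraic functions $\varphi_1,\dots,\varphi_m$ have nonconstant differences, then the $e^{\varphi_n}$ are linearly independent over the algebraic functions. To see this classical fact, take a shortest relation, divide by its first term, and differentiate. The resulting shorter relation must be trivial, so some $e^{\varphi_n-\varphi_1}$ with $n\ne1$ is algebraic. This is impossible, because it has an essential singularity at a pole of $\varphi_n-\varphi_1$.

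The shape (7) has branch points $-\kappa\rho\,e^{\pm\mathrm i\gamma_{\mu\nu}}$, which it shares with no other shape. Continuation around one of them reverses the sign of that shape alone. Thus $1$, $z^2$, and the distinct shapes are linearly independent over the constants.

Let $\mathcal K$ be the field generated over $\mathbb C$ by $z$ and by the shapes and Gaussians in $F_A(\pm z)$ and $F_B(\pm z)$. It follows, after clearing denominators, that the functions $\exp\sum_\sigma\lambda_\sigma\sigma$ with distinct real vectors $(\lambda_\sigma)$ are linearly independent over $\mathcal K$.

For each shape, the finitely many values of $\lambda$ that appear generate a free abelian group. Choose a basis of this group, and regard the corresponding $e^{\lambda\sigma}$ as one block of variables. The four functions become Laurent polynomials over $\mathcal K$ in independent variables, and each of their monomials involves at most one block. This ring has unique factorization, and its units are the nonzero single terms.

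*Step 2: irreducibility.* We use a theorem of Schinzel [14]. Over a field of characteristic zero, let $f_1(x_1),\dots,f_m(x_m)$ be nonconstant rational functions of separate variables, with $m\ge3$. Then the reduced numerator of their sum is irreducible.

Suppose $F_A=fg$, where both factors have at least two terms. Replace the variables of each block by $x_\sigma,x_\sigma^M,x_\sigma^{M^2},\dots$. For large $M$, no two monomials of $F_A$, $f$, or $g$ merge, and no nonconstant monomial becomes constant. We obtain a nontrivial factorization of a sum of at least three nonconstant Laurent polynomials in separate variables, contrary to Schinzel's theorem. So $F_A(z)$ is irreducible, and likewise $F_A(-z)$.

*Step 3: comparison.* Analytic continuation of the hypothesis gives

$$
F_B(z)F_B(-z)=C\,F_A(z)F_A(-z).
$$

The two factors on the left have equally many terms, so neither is a unit. By unique factorization, $F_B(z)$ equals $F_A(z)$ or $F_A(-z)$ times a nonzero element of $\mathcal K$ and a monomial $\xi$.

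Suppose $\xi$ involves a block $\sigma$. Choose nonconstant monomials $\xi_1,\xi_2$ of $F_A(\pm z)$ from two other blocks. Both $\xi\xi_1$ and $\xi\xi_2$ appear in $F_B$ and involve $\sigma$, so they involve no other block. The same would then hold for their ratio $\xi_1/\xi_2$, which is false. Hence $\xi=1$.

Thus $F_B(z)$ and $F_A(\pm z)$ contain the same exponents. By Eq. (7), an exponent $\pm R_\mu\sigma$ determines its triple, and $z\to-z$ reverses the cosine. ∎

**Theorem 2.** *Let A have $N\ge7$ atoms at distinct distances from the origin, no two of them collinear with it, and let all its triples be visible. Any $N$-atom molecule B with the same $I_p$ and a proportional $|F(\mathrm ik)|^2$ on an interval has the same nuclear positions, up to rotation and reflection.*

*Proof.* The ratio $\rho$ takes at least six values, so Theorem 1 applies. In either alternative, B has atoms at all $N$ distances, and hence exactly one at each. Label the atoms by distance. The triples then give every entry of the Gram matrix $\Gamma_{\mu\nu}=\mathbf R_\mu\cdot\mathbf R_\nu$.

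If $\mathcal T_B=\mathcal T_A^\sharp$, then $\Gamma_A+\Gamma_B=2\,\mathrm{diag}(R_\mu^2)$. The left side has rank at most 6 and the right side has rank $N\ge7$, a contradiction. Therefore $\Gamma_B=\Gamma_A$, which fixes the positions up to an orthogonal transformation. ∎

Visibility is generic whenever the basis has an uncontracted $s$ function on each atom, as 6-311G does. If only these functions are populated, with coefficients $c_\mu$, Eq. (6) gives

$$
\Lambda_{\mu\nu}(0)=c_\mu c_\nu\times(\text{positive constant})\times\partial_\kappa\Big[e^{\kappa^2/4\alpha}\,\frac{\sinh\kappa R_\nu}{\kappa R_\nu}\Big],
\tag{8}
$$

and the last factor is positive. For fixed nuclei and $\kappa$, the visibility hypothesis of Theorem 2 can therefore fail only on a proper algebraic subset of the orbital coefficients.

## III. Results

The C₂₀ isomers have many atoms at equal distances from the origin, so we apply Theorem 1 directly. We also locate the interference zeroes of the cage and the ring. Radii and ionization potentials are taken from Ref. [3].

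### A. Harmonic spectra from the HOMO

In the ring and the undistorted cage, all atoms lie at one distance $R$. We model the highest occupied molecular orbital (HOMO) by radial $p$ functions with Hückel coefficients,

$$
\psi=-\sum_\mu c_\mu\,\hat{\mathbf R}_\mu\cdot\nabla\chi(\mathbf r-\mathbf R_\mu).
$$

Here $\chi$ is any positive combination of $s$ Gaussians. Its transform $X(z)$ is a positive combination of the $e^{z^2/4\alpha}$. The bounds below hold for every such contraction.

With $i_l$ the modified spherical Bessel functions,

$$
\Psi(z\mathbf n)=zX(z)\sum_{\mu,l}c_\mu(2l+1)\,i_l'(zR)\,P_l(\mathbf n\cdot\hat{\mathbf R}_\mu).
$$

The addition theorem gives

$$
\Lambda(z)=zX(z)\sum_lw_lb_l\,i_l'(zR),
\tag{9}
$$

$$
w_l=(2l+1)\sum_{\mu\nu}c_\mu c_\nu P_l(\cos\gamma_{\mu\nu})\ge0,\qquad b_l=\partial_\kappa[\kappa X(\kappa)\,i_l'(\kappa R)]>0 .
$$

A single pair contributes $c_\mu c_\nu X(0)\,b_1z\cos\gamma_{\mu\nu}+O(z^2)$. A triple with nonzero cosine is therefore visible exactly when its sum of $c_\mu c_\nu$ is nonzero.

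Only odd $l$ will occur. Let $l_0$ be the lowest, and put $x=kR$. Then

$$
\Lambda(\mathrm ik)=\mathrm i^{l_0}w_{l_0}b_{l_0}\,kX(\mathrm ik)\,\Phi(x),\qquad
\Phi(x)=\sum_l(-1)^{(l-l_0)/2}\frac{w_lb_l}{w_{l_0}b_{l_0}}\,j_l'(x).
\tag{10}
$$

Since $\Phi$ is real, every sign change is an exact zero.

To bound the higher partial waves, put $y=\kappa R$ and

$$
B_p(l)=\sum_{m\ge0}\frac{(l+2m)^p\,y^{l+2m}}{2^m\,m!\,(2l+2m+1)!!}.
$$

Then $Rb_l=X'(\kappa)B_1(l)+X(\kappa)B_2(l)/\kappa$, with positive coefficients. Termwise comparison yields

$$
\frac{b_{l+2}}{b_l}\le\max_{p=1,2}\frac{B_p(l+2)}{B_p(l)}\le q_l=\frac{(1+2/l)^2\,y^2}{(2l+3)(2l+5)},
\tag{11}
$$

and $q_l$ decreases with $l$.

Landau's inequality $|J_a(x)|\le0.7858\,x^{-1/3}$, valid for $a\ge0$ and $x>0$ [15], implies $|j_l|\le x^{-5/6}$. The relation $(2l+1)j_l'=lj_{l-1}-(l+1)j_{l+1}$ gives the same bound for $j_l'$. Therefore

$$
|x\Phi(x)-xj_{l_0}'(x)|\le\eta\,x^{1/6},\qquad\eta=\sum_{l>l_0}\frac{w_lb_l}{w_{l_0}b_{l_0}} .
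\tag{12}
$$

#### 1. Results for the C₂₀ fullerene

We take a regular dodecahedron with $R=3.8$ and $I_p=0.2782$, so $y^2=8.03$. The Hückel HOMO belongs to the fourfold null space of the adjacency matrix.

Let $D_n$ be the matrix connecting atoms $n$ bonds apart. For $n=1,\dots,5$, these pairs have $\cos\gamma=\sqrt5/3,\ 1/3,\ -1/3,\ -\sqrt5/3,\ -1$. Counting neighbors gives

$$
D_1^2=3+D_2,\quad D_1D_2=2D_1+D_2+D_3,\quad D_1D_3=D_2+D_3+2D_4,\quad D_1D_4=D_3+3D_5 .
$$

Thus $D_1c=0$ implies $D_2c=-3c$, $D_3c=3c$, $D_4c=0$, and $D_5c=-c$. The even weights vanish, and for odd $l$

$$
w_l=2|c|^2(2l+1)\,[1-3P_l(1/3)].
\tag{13}
$$

The result is the same for every normalized real orbital in the null space. It does not depend on which component the Jahn–Teller effect selects, as long as the nuclear displacements are neglected.

The two triples with $\cos\gamma=\pm1/3$ are visible, and the collinear terms do not cancel. Three shapes occur, so Theorem 1 applies and the spectrum fixes $R$.

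Equation (13) gives $w_1=w_5=0$, so $l_0=3$. It also gives $w_7/w_3=13/9$ and $w_l/w_3\le9(2l+1)/35$. With $q_3<0.226$, $q_5<0.081$, $q_7<0.042$, and $q_9<0.025$, the $l=7$ term of $\eta$ is below 0.0265. The later terms sum to less than 0.004. Hence $\eta<0.031$.

Table I lists values of

$$
xj_3'=\Big(-1+\frac{27}{x^2}-\frac{60}{x^4}\Big)\sin x+\Big(-\frac7x+\frac{60}{x^3}\Big)\cos x .
$$

At the two ends of each window they have opposite signs and exceed the error bound (12). Each window therefore contains a zero of $\Phi$.

**Table I.** Windows containing a zero of $\Phi$. The photon energy is $\Omega=I_p+x^2/2R^2$.

| Isomer | Zero of $j'_{l_0}$ | Window in $x$ | $xj_{l_0}'$ at the ends | Error bound | $\Omega$ (eV) |
|---|---|---|---|---|---|
| Cage | 4.51 | 4.4–4.7 | +0.049, −0.088 | 0.041 | 25.8–28.4 |
| Cage | 8.58 | 8.5–8.7 | −0.072, +0.101 | 0.045 | 75.6–78.9 |
| Cage | 11.97 | 11.9–12.1 | +0.068, −0.118 | 0.047 | 140.9–145.6 |
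| Ring | 6.76 | 6.0–7.3 | +0.230, −0.247 | 0.223 | 16.7–20.7 |
| Ring | 11.07 | 10.7–11.4 | −0.289, +0.264 | 0.241 | 34.2–37.8 |
| Ring | 14.59 | 14.2–14.9 | +0.338, −0.272 | 0.252 | 53.7–58.4 |
| Ring | 17.95 | 17.6–18.3 | −0.316, +0.322 | 0.260 | 77.9–83.6 |
| Ring | 21.23 | 20.9–21.6 | +0.308, −0.343 | 0.268 | 106.3–113.1 |

#### 2. Results for the C₂₀ ring

Here $R=7.8$ and $I_p=0.3192$, so $y^2=38.84$. The atoms lie at azimuths $36^\circ n\pm\delta$, where $0<\delta<9^\circ$ describes the bond alternation. The HOMO has $c_\mu=(-1)^n$ on both atoms of the $n$th short bond.

Pairs subtending the same angle have the same product $c_\mu c_\nu$, and no angle equals $90^\circ$. All triples are thus visible. Also $\mathcal T=\mathcal T^\sharp$, and the smallest angle is $2\delta$. By Theorem 1, the unaligned spectrum determines both $R$ and $\delta$ among such rings.

The sum $\sum_\mu c_\mu e^{-\mathrm im\phi_\mu}$ equals $20\cos m\delta$ for $m\equiv5\pmod{10}$ and vanishes otherwise. The equatorial values of the spherical harmonics then give

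$$
w_l=400(2l+1)\sum_{\substack{|m|\le l\\ m\equiv5\ (\mathrm{mod}\ 10)}}\cos^2(m\delta)\,\beta_{l+m}\beta_{l-m},
\tag{14}
$$

where $\beta_{2n}=(2n-1)!!/(2n)!!$ and $\beta$ vanishes for odd index.

Thus $l_0=5$, $w_7/w_5=5/8$, and $w_l/w_5<0.552$ for $l=9,11,13$. For $l\ge15$ we use $w_l\le400(2l+1)$ and $w_5>1080$.

Summing the series gives $B_1(7)/B_1(5)=0.179$ and $B_2(7)/B_2(5)=0.2086$, so $b_7/b_5<0.209$. Furthermore, $q_7<0.199$, $q_9<0.121$, $q_{11}<0.081$, and $q_{13}<0.058$. The contributions of $l=7$, of $l=9,11,13$, and of $l\ge15$ give

$$
\eta<0.131+0.027+0.001<0.16
$$

for every $\delta$. The ring windows in Table I follow from

$$
xj_5'=\Big(1-\frac{135}{x^2}+\frac{2625}{x^4}-\frac{5670}{x^6}\Big)\sin x+\Big(\frac{16}x-\frac{735}{x^3}+\frac{5670}{x^5}\Big)\cos x .
$$

For both isomers, $\Phi$ has no zero between consecutive windows. To show this, put $v=x^{5/6}j_{l_0}'$ and $u=x^2-l_0(l_0+1)$. Wherever $v'=0$, Bessel's equation gives

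$$
v''=-\frac{v}{x^2}\Big(u+\frac7{36}-\frac{7x^2}{3u}\Big).
$$

The bracket is positive beyond the first window, so $|v|$ has no positive local minimum there. The standard zeroes of $j_{l_0}'$ in this range all lie inside the windows. In a gap, $|v|$ is therefore smallest at an endpoint, where it exceeds $\eta$. Equation (12) then excludes a zero.

In the velocity form, the zeroes of $\Phi$ are the spectral zeroes. Between 28.4 and 75.6 eV, **the unaligned cage has none and the unaligned ring has at least two.**

In the length form, $F(\mathrm ik)\propto\partial_k[X(\mathrm ik)\,x\Phi]$, with $X(\mathrm ik)$ positive and decreasing. By Rolle's theorem, $F$ vanishes between any two zeroes of $\Phi$, and it can do so only where $|x\Phi|$ is not decreasing. The minima persist, shifted upward in energy by an amount that depends on $\chi$. The two main cage minima of Ref. [3], near 36–42 and 85–101 eV, lie above our first two windows in this manner. That comparison is only qualitative, since they refer to a fixed orientation.

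#### 3. Results for the C₂₀ bowl

The bowl has $C_{5v}$ symmetry and a doubly degenerate HOMO. With the origin on the axis, its atoms form three sets, at distances $r_1<r_2<r_3$ and polar angles $\theta_1,\theta_2,\theta_3$. The inner pentagon and its five neighbors have azimuths $72^\circ n$. The ten rim atoms have azimuths $72^\circ n\pm\phi$.

We consider all bowls with $\theta_1<90^\circ$, $\theta_2\ne\theta_1$, and $0<\phi<36^\circ$. This family has seven parameters. No $\pi$-orbital model is needed here.

For atoms in sets $a$ and $b$ with azimuth difference $\Delta$,

$$
\cos\gamma=\cos\theta_a\cos\theta_b+\sin\theta_a\sin\theta_b\cos\Delta .
\tag{15}
$$

The combinations $(1,1)$, $(1,2)$, and $(1,3)$ give two, three, and five triples, respectively.

These ten triples are generically visible. Give $s$ functions on all four atoms of sector $n$ the coefficients $\cos(72^\circ mn)$ in one orbital and $\sin(72^\circ mn)$ in the other, with $m=1$ or $2$ according to the symmetry species. All pairs sharing one of the ten triples then have the same nonzero weight $\cos[72^\circ m(n-n')]$. By Eq. (8), visibility fails only on a proper algebraic subset of the symmetry-adapted coefficients.

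Outside that subset, **the spectrum determines all seven parameters.** Indeed, let another bowl have the same spectrum.

1. By Theorem 1, it has the same $r_1,r_2,r_3$.
2. The three $(1,2)$ cosines of any bowl have upper and lower gaps in the ratio $(1-\cos72^\circ)/(\cos72^\circ-\cos144^\circ)<1$. Reversing their signs inverts this ratio, which excludes $\mathcal T^\sharp$.
3. The difference of the $(1,1)$ cosines fixes $\theta_1$, and the $(1,2)$ cosines then fix $\theta_2$.
4. The mean of the five $(1,3)$ cosines is $\cos\theta_1\cos\theta_3$, which fixes $\theta_3$. The largest of them fixes $\phi$.

Step 2 also shows that $\mathcal T\ne\mathcal T^\sharp$. Hence $F(-z)$ is not proportional to $F(z)$, and no constant phase makes $F(\mathrm ik)$ real. An exact zero requires two real conditions for the bowl, compared with one for the cage and the ring. We do not obtain the positions of the bowl's minima.

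### B. Influence of the HOMO-1 orbital

Deeper orbitals are exponentially suppressed in the limit leading to Eq. (5). In the ring, however, the HOMO-1 lies only 0.0017 a.u. below the HOMO [3], and it could fill the minima.

We model it by out-of-plane $p$ functions with the same $c_\mu$, $\chi$, and $\kappa$. Differentiating the partial-wave expansion of $e^{z\mathbf n\cdot\mathbf R_\mu}$ normal to the plane gives

$$
\Lambda^\perp(z)=\frac{X(z)}R\sum_{l=6,8,\dots}w_l^\perp b_l^\perp\,i_l(zR),\qquad
Rb_l^\perp=X'(\kappa)B_0(l)+\frac{X(\kappa)}\kappa B_1(l).
$$

The weight $w_l^\perp$ follows from Eq. (14) on replacing $\beta_{l+m}\beta_{l-m}$ by $(l-m)(l+m+1)\beta_{l+m+1}\beta_{l-m-1}$.

For $l=6,8,10$, the ratio $w_l^\perp/w_5$ is at most 13, 27.7, and 45.8. For larger $l$, the sum rule $\sum_m|\partial_\theta Y_{lm}|^2=(2l+1)l(l+1)/8\pi$ bounds it by $(2l+1)l(l+1)/5.4$. The series give $b_6^\perp/b_5<0.056$, and termwise comparison gives $b^\perp_{l+2}/b^\perp_l\le q_l/(1+2/l)$. Hence

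$$
\sum_l \frac{w_l^\perp b_l^\perp}{w_5b_5}<0.73+0.32+0.07+0.10<1.25 .
$$

In the normalization where the HOMO contributes $x\Phi$, an oscillation of amplitude near one, the HOMO-1 contributes at most $1.25\,x^{-5/6}$. This is below 0.18 from the second window onward. In the velocity form, it fills these minima only to a few percent of the intensity envelope.

## IV. Conclusions

Within the Lewenstein model at leading order in the laser frequency, the harmonic intensity of an unaligned gas determines the geometry of a generic molecule with at least seven atoms. Under the orbital assumptions of Sec. III, it determines the radius of the C₂₀ cage, the radius and bond alternation of the ring, and all seven parameters of the bowl. The cage and the ring also retain distinct sequences of exact interference zeroes.

Three limits should be kept in mind. First, the theorems concern noise-free data on an interval, as supplied by a continuum or a tunable driver. They do not show that the inversion is stable.

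Second, the corrections to Eq. (5) are governed by $R^2/\tau$ and $\mathcal E_0R/I_p$, where $\mathcal E_0$ is the field amplitude. These are not small at the 800 nm and $5\times10^{14}$ W/cm² of Ref. [3]. Both scale as $\omega$ at fixed $U_p$, so the predictions are meant for long wavelengths.

Third, the model omits scattering of the returning electron, as well as the multi-orbital and correlation effects found important in Ref. [5]. These can move or fill the minima. Whether uniqueness persists when they are included remains open.
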